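\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Gauss Equation by First Variation]{Gauss Equation by First Variation\\ in Spaces of Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Gauss Equation of Alexander and Bishop: extrinsic curvature $\le A$ in a space of curvature bounded above by $K$ implies intrinsic curvature $\le K+A^2$. The sharp constant comes from one first variation, in which two geodesics of the subspace are pushed toward each other. Only Reshetnyak's majorization theorem and textbook facts about CAT($K$) spaces are assumed.
\end{abstract}

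\maketitle

\section{Introduction}
\label{sec:intro}

An upper curvature bound in the sense of Alexandrov asks that small geodesic triangles be no fatter than their models in the plane $S_K$ of constant curvature $K$. Spaces of curvature bounded above (CBA), and the CAT($K$) spaces in which the comparison holds in the large, need be neither smooth nor locally compact (see \cite{AKP,BH}). Their subspaces have no second fundamental form, so the Riemannian Gauss Equation cannot tell us which of them inherit a curvature bound.

Several kinds of surfaces are known to do so, among them ruled surfaces \cite{A,LW} and minimal surfaces \cite{M}. For subsets of any dimension, Lytchak obtained some upper curvature bound from a cubic estimate on the excess of intrinsic over extrinsic distance \cite{L1}. The best possible bound was found by Alexander and Bishop \cite{AB2}. In their terminology, a complete intrinsic metric space $N$ is a \emph{subspace of extrinsic curvature $\le A$} in an intrinsic metric space $M$ if it comes with a length-preserving map $F:N\to M$ for which $s=d_N(x,y)$ and $r=d_M(Fx,Fy)$ satisfy
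\begin{equation}\label{eq:ext}
s-r\le\frac{A^2}{24}r^3+o(r^3),
\end{equation}
uniformly over pairs $x,y$ with $s$ sufficiently small.

\begin{thm}[Gauss Equation, \cite{AB2}]\label{thm:gauss}
If $M$ has CBA by $K$, then every subspace $N$ of extrinsic curvature $\le A$ in $M$ has CBA by $K+A^2$.
\end{thm}

The purpose of this paper is to give a simpler proof, in the same generality. The only earlier proof we know is the original one. It starts from Lytchak's theorem, spans nearby geodesics of $N$ by a ruled surface in $M$, and applies Alexandrov's theorem to that surface. Its core is a sharp bound on the curvature of the surface's edges, obtained from matching upper and lower estimates for the length of a projected chord. We replace that core by a first variation of energy. The theorems of Lytchak and Alexandrov are not needed, nor are the Fermi Lemma and the power series estimates of \cite{AB2}.

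\begin{rem}
Round spheres in Euclidean space show that the bound cannot be lowered. When $M$ is CAT($K$), our proof gives CAT($K+A^2$) balls whose radius depends only on $K$, $A$ and the remainder in \eqref{eq:ext}. This uniformity is used in the injectivity radius estimates of \cite{AB2}.
\end{rem}

\section{Outline of paper}
\label{sec:outline}

Set $\kappa=K+A^2$. As in \cite{ABB,AB2}, the aim is to show that the distance $f$ between neighboring geodesics of $N$ nearly satisfies the Jacobi inequality $f''+\kappa f\ge0$, and then to develop a fan of geodesics into $S_\kappa$. After two lemmas in \S\ref{sec:lemmas}, the proof in \S\ref{sec:proof} has four steps.

\begin{itemize}
\item[\textbf{Step 1.}] Geodesics of $N$ with a common origin have an angle, measured in $M$.
\item[\textbf{Step 2.}] The Jacobi inequality holds, with an explicit error term.
\item[\textbf{Step 3.}] In a thin triangle the error is negligible, and the small angle is asymptotically no greater than its model.
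\item[\textbf{Step 4.}] Adding up thin triangles gives the comparison for all small triangles.
\end{itemize}

Here is the idea of Step 2. Join corresponding points of the two geodesics by segments of $M$, and move both ends of each segment inward by a small amount $\eta(t)$. To leading order, the sum of the squared speeds changes by at most $-2\eta'f'+2K\eta f$. The new curves lie within $A\eta f/2$ of $N$, so projecting them back to $N$ adds at most $2A^2\eta f$. Since geodesics minimize energy, $\int(-\eta'f'+\kappa\eta f)\ge0$, which is the Jacobi inequality. In \cite{AB2} an arc is moved all the way to its chord, which loses a factor of $2$ that must then be recovered. An infinitesimal move does not lose it.

Producing competitors by projection to $N$ is Lytchak's idea \cite{L1}. Moving two minimizers toward each other is the device by which Korevaar and Schoen studied the distance between two harmonic maps \cite{KS}. The development in Step 4 goes back to Alexandrov.

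\section{Majorizing Lemmas}
\label{sec:lemmas}

We take CAT($K$) spaces to be complete, and CBA by $K$ to mean that each point has a convex CAT($K$) neighborhood. Geodesics are minimizing and have unit speed.

\subsection{The local setting}
Fix $o\in N$. We shall show that all sufficiently small closed balls about $o$ are convex and CAT($\kappa$). Restrict $F$ to a closed ball $B$ about $o$ whose image lies in a CAT($K$) neighborhood, and replace $M$ by that neighborhood. All we retain about $F$ is that
\begin{equation}\label{eq:H}
s-\frac{A^2}{24}s^3-o(s^3)\le r\le s
\end{equation}
uniformly on $B$. There are two standard reductions.

\emph{We may assume $K\le0$.} If $K>0$, rescale so that $K=1$ and embed $M$ at height $1$ in its Euclidean cone, which is CAT($0$) \cite[II.3.14]{BH}. This changes $r$ to $2\sin(r/2)\ge r-r^3/24$. So $(K,A^2)$ is replaced by $(0,K+A^2)$, and $\kappa$ is unchanged.

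\emph{We may assume $N$ is geodesic.} As in \cite[\S5]{AB2}, pass to ultrapowers. Then $N^\omega\supset N$ is complete and geodesic, $M^\omega$ is CAT($K$) (see \cite{AKP}, \cite[II.3.10]{BH}), and \eqref{eq:H} persists near $o$ because it is uniform. Suppose small balls about $o$ in $N^\omega$ are convex and CAT($\kappa$). For $x,y\in N$ near $o$, approximate midpoints chosen in $N$ converge to the midpoint in $N^\omega$ \cite[II.1.5]{BH}. Since $N$ is complete, it contains this midpoint, and hence the whole geodesic. Thus small balls of $N$ are convex and CAT($\kappa$) too.

Shrink $B$ so that $s\le1$, $s\le2r$ and $s-r\le Cs^3$ on $B$. Here and below, $C$ denotes a constant that may change from line to line. We identify $B$ with its image, a complete subset of $M$, and write $d(x,y)$ for distance in $N$, $|xy|$ for distance in $M$, and $[xy]$ for the segment in $M$. By \eqref{eq:H}, a curve in $B$ has the same speed in both metrics. From now on everything takes place \emph{near $o$}, that is, in a ball so much smaller than $B$ that the $N$-geodesics we use stay in $B$. We shall shrink this ball finitely many times.

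\subsection{Chords and projections}
Our main tool is Reshetnyak's Majorization Theorem \cite{R,AKP}, in the following form.

\smallskip
\noindent\textbf{RMT.} \emph{For any closed rectifiable curve in a CAT($K$) space with $K\le0$, there are a convex region of $S_K$, possibly degenerate, and a $1$-Lipschitz map of that region into the space which carries its boundary to the curve, preserving arclength.}
\smallskip

Geodesic subarcs of the curve correspond to segments. In particular, a quadrilateral is majorized by a model quadrilateral with the same sides and no shorter diagonals. Since $M$ is CAT($0$), it inherits the Euclidean inequalities
\begin{gather}
|zc|^2\le(1-u)|zx|^2+u|zy|^2-u(1-u)|xy|^2,\label{eq:CN}\\
|xy'|^2+|x'y|^2\le|xx'|^2+|yy'|^2+2|xy|\,|x'y'|,\label{eq:quad}
\end{gather}
where $c\in[xy]$ and $|xc|=u|xy|$. The first is triangle comparison. The second follows from RMT and the Cauchy--Schwarz inequality.

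The next lemma is a form of the width estimate of \cite{AB1}. We include a proof, which likewise rests on majorization.

\begin{lem}\label{lem:chord}
Let $\gamma:[0,\ell]\to B$ be an $N$-geodesic, and let $c:[0,\ell]\to M$ be its chord, parametrized with constant speed. Then $|\gamma(t)c(t)|\le\frac A2t(\ell-t)$.
\end{lem}

\begin{proof}
Majorize the closed curve formed by $\gamma$ and $c$ in the Euclidean plane, obtaining an arc $\tilde\gamma$ with chord $\tilde c$. Chords of subarcs do not get shorter, so the length $s$ and chordlength $r$ of a subarc of $\tilde\gamma$ satisfy \eqref{eq:H}. By the parallelogram law,
\[
|\tilde\gamma(t+h)-2\tilde\gamma(t)+\tilde\gamma(t-h)|^2\le4h^2-|\tilde\gamma(t+h)-\tilde\gamma(t-h)|^2\le Ch^4,
\]
so $\tilde\gamma'$ is Lipschitz. If $\tilde\gamma''(t)$ exists, then for the subarc on $[t,t+s]$,
\[
s^2-r^2=\frac12\iint|\tilde\gamma'(u)-\tilde\gamma'(v)|^2\,du\,dv=\frac1{12}|\tilde\gamma''(t)|^2s^4+o(s^4).
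\]
Hence $|\tilde\gamma''|\le A$ almost everywhere, and $|\tilde\gamma(t)-\tilde c(t)|\le\frac A2t(\ell-t)$. Now apply the majorizing map.
\end{proof}

The second lemma is Federer's estimate for sets of positive reach \cite[4.8]{F}, with \eqref{eq:quad} taking the place of the inner product. For earlier versions in CAT($K$) spaces, see \cite{L1,L2,AB2}.

\begin{lem}\label{lem:proj}
Each $z\in M$ near $o$ has a unique nearest point $\pi_Bz$ in $B$. The map $\pi_B$ is Lipschitz, and with $\delta=\dist(z,B)$,
\[
\limsup_{z'\to z}\frac{d(\pi_Bz,\pi_Bz')}{|zz'|}\le\frac1{1-A\delta}.
\]
\end{lem}

\begin{proof}
We may assume $A\delta\le1/8$. Take $x,y\in B$ near $o$, with $s=d(x,y)$ and $r=|xy|$. By Lemma \ref{lem:chord}, the point $c$ in \eqref{eq:CN} lies within $\frac A2u(1-u)s^2$ of $B$. So $|zc|^2\ge\delta^2-A\delta u(1-u)s^2$, and
\[
(1-u)|zx|^2+u|zy|^2-\delta^2\ge u(1-u)(r^2-A\delta s^2).
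\]
Since $A\delta s^2\le r^2/2$, the case $u=1/2$ shows that minimizing sequences are Cauchy. Thus $\pi_Bz$ exists and is unique. Taking $x=\pi_Bz$, dividing by $u$ and letting $u\to0$ gives
\[
|zy|^2\ge\delta^2+r^2-A\delta s^2.
\]
Now let $y=\pi_Bz'$ and $\delta'=\dist(z',B)$, and add the corresponding inequality for $|z'x|^2$. By \eqref{eq:quad}, $|zy|^2+|z'x|^2\le\delta^2+\delta'^2+2r|zz'|$. Therefore
\[
r^2-\tfrac A2(\delta+\delta')s^2\le r\,|zz'|.
\]
In particular $r\le2|zz'|$. As $z'\to z$ we have $\delta'\to\delta$ and $s/r\to1$, and the estimate follows.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss} (Gauss Equation)}
\label{sec:proof}

Throughout this section, $\alpha$ and $\beta$ are $N$-geodesics near $o$, and
\[
f(t)=|\alpha(t)\beta(t)|.
\]
Thus $0\le f\le1$ and $|f'|\le2$ almost everywhere.

\subsection{Step 1: Angles}
Suppose $\alpha(0)=\beta(0)=p$, and let $\theta_t$ be the angle in $M$ between the chords $[p\,\alpha(t)]$ and $[p\,\beta(t)]$. Parametrized by $[0,t]$, these chords have speeds $1-O(t^2)$. By Lemma \ref{lem:chord}, at time $u$ they are within $Aut/2$ of $\alpha(u)$ and $\beta(u)$ respectively. So the upper and lower limits of $f(u)/u$ as $u\to0$ are both within $Ct$ of $2\sin(\theta_t/2)$. Letting $t\to0$, we see that $f'(0)$ and $\angle(\alpha,\beta):=\lim\theta_t$ exist, and that
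\begin{equation}\label{eq:angle}
f'(0)=2\sin\tfrac12\angle(\alpha,\beta).
\end{equation}
These angles satisfy the triangle inequality, since angles in $M$ do. By \eqref{eq:H} and \eqref{eq:angle}, the two parts into which a point divides a geodesic make the angle $\pi$.

\subsection{Step 2: The Jacobi inequality}
When $K<0$, one must know that the segments $[\alpha(t)\beta(t)]$ are nearly normal to $\alpha$ and $\beta$. This is the role of the function $g$ below.

\begin{prop}\label{prop:jacobi}
Let $\alpha,\beta$ be defined on $[0,a]$. Suppose $g\ge0$ is continuous, and that for each $t\in(0,a)$ and all sufficiently small $h>0$,
\begin{equation}\label{eq:g}
|\alpha(t+h)\beta(t)|^2,\ |\alpha(t)\beta(t+h)|^2\ \ge\ f(t)^2-g(t)h.
\end{equation}
Then where $f>0$ we have, in the sense of distributions,
\[
f''+\kappa f\ge-CE,\qquad E=f^3+f|f'|+g,
\]
with $C$ independent of $\alpha$, $\beta$ and $g$.
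\end{prop}

\begin{proof}
Let $\psi\ge0$ be smooth and supported in a compact interval $I\subset(0,a)$ on which $f>0$. For small $\lambda>0$, let $\alpha_\lambda(t)$ and $\beta_\lambda(t)$ be the points of $[\alpha(t)\beta(t)]$ at distance $\lambda\psi(t)$ from its respective ends. These curves are Lipschitz, by convexity of the metric of $M$. Fix $t\in I$ at which $f'$ and their speeds $v_1,v_2$ exist. The terms $O(\lambda^2)$ below are uniform in $t$.

Majorize the quadrilateral $\alpha(t)\,\beta(t)\,\beta(t+h)\,\alpha(t+h)$ in $S_K$, placing its first side on a fixed segment $\sigma:[-f/2,f/2]\to S_K$, where $f=f(t)$. The other two vertices are at distance $h+o(h)$ from the ends of $\sigma$. So along some sequence $h\to0$, they leave those ends with unit velocities. Let $\xi_1,\xi_2$ be the components of these velocities pointing outward along $\sigma$. Let $J$ be the solution of $J''+KJ=0$ whose values at $\mp f/2$ are their normal components.

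Majorization preserves sides and does not shorten diagonals. Hence $\xi_1+\xi_2=f'$, and $2f\xi_i\ge-g$ by \eqref{eq:g}. It follows that
\begin{equation}\label{eq:xi}
f\xi_i^2\le f|\xi_i|\le f|f'|+g.
\end{equation}

Put $u=f/2-\lambda\psi$. The model points for $\alpha_\lambda(t+h)$ and $\beta_\lambda(t+h)$ leave $\sigma(\mp u)$ with outward velocities $\xi_i-\lambda\psi'$ and normal velocities $J(\mp u)$. Therefore
\[
v_1^2+v_2^2\le(\xi_1-\lambda\psi')^2+(\xi_2-\lambda\psi')^2+J(-u)^2+J(u)^2.
\]
With $k=\sqrt{-K}$, the even part of $J$ is a multiple of $\cosh ku$, and the odd part is a multiple of $\sinh ku$ (of $u$, if $k=0$). So $(J(-u)^2+J(u)^2)/\cosh^2ku$ is nondecreasing for $u\ge0$, and
\begin{align*}
J(-u)^2+J(u)^2&\le\frac{\cosh^2ku}{\cosh^2(kf/2)}\,(2-\xi_1^2-\xi_2^2)\\
&\le\bigl(1+\lambda\psi(Kf+Cf^3)\bigr)(2-\xi_1^2-\xi_2^2)+O(\lambda^2).
\end{align*}
Together with \eqref{eq:xi}, this gives
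\[
v_1^2+v_2^2\le2+2\lambda\bigl(-\psi'f'+\psi(Kf+CE)\bigr)+O(\lambda^2).
\]

An $N$-geodesic from $\alpha(t)$ to $\beta(t)$ has length at most $f+Cf^3$. By Lemma \ref{lem:chord}, the points $\alpha_\lambda(t)$ and $\beta_\lambda(t)$ are within $\frac A2\lambda\psi(f+Cf^3)$ of $B$. By Lemma \ref{lem:proj}, projection multiplies the squared speeds by at most $1+A^2\lambda\psi(f+Cf^3)+O(\lambda^2)$. So the speeds $w_1,w_2$ of $\pi_B\alpha_\lambda$ and $\pi_B\beta_\lambda$ satisfy, almost everywhere,
\[
w_1^2+w_2^2\le2+2\lambda\bigl(-\psi'f'+\psi(\kappa f+CE)\bigr)+O(\lambda^2).
\]
The projected curves lie in $N$ and have the same ends as the geodesics $\alpha|_I$ and $\beta|_I$. Hence $\int_Iw_i\ge|I|$, and so $\int_Iw_i^2\ge|I|$. Integrating and letting $\lambda\to0$ yields $\int\psi'f'\le\int\psi(\kappa f+CE)$, as claimed.
\end{proof}

By the triangle inequality, \eqref{eq:g} always holds with $g=2f$. Thus there is a constant $L>|\kappa|$, independent of $\alpha$ and $\beta$, such that
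\begin{equation}\label{eq:crude}
f''+Lf\ge0\quad\text{where }f>0.
\end{equation}
From now on, we work so near $o$ that all geodesics are shorter than $\pi/(2\sqrt L)$.

\subsection{Step 3: Thin triangles}
Let $\sn$ be the solution of $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. In this step, constants may also depend on a fixed $a_0>0$.

\begin{lem}\label{lem:thin}
Let $\alpha$ and $\beta$ have a common origin, angle $\theta$, and lengths $a$ and $b$, where $a_0\le a\le b$. If $d(\alpha(a),\beta(b))\le\epsilon$ and $\epsilon$ is sufficiently small, then
\[
(b-a)^2+\theta^2\sn^2a\le\epsilon^2+C\epsilon^{5/2}.
\]
\end{lem}

\begin{proof}
We have $b-a\le\epsilon$ and $f(a)\le2\epsilon$. Consider a maximal interval on which $f>0$, with left end $t_0$, and set $S(t)=\sin(\sqrt L(t-t_0))$. By \eqref{eq:crude}, the Wronskian $f'S-fS'$ is nondecreasing there, and it tends to $0$ at $t_0$. So $f/S$ is nondecreasing there, and consequently $f$ is nondecreasing on $[0,a]$. If $f$ vanishes near $0$, then $\theta=0$ and we are done. Otherwise $t_0=0$, and
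\begin{equation}\label{eq:apriori}
0<f(t)\le\min\{2\epsilon,C\epsilon t\}\quad\text{on }(0,a].
\end{equation}

Set $\tau=\sqrt\epsilon$. We claim the following Pythagorean inequality, for $\tau\le t\le a$ and $0\le h\le\min\{\tau,b-t\}$:
\begin{equation}\label{eq:pyth}
|\alpha(t)\beta(t+h)|^2\ge f(t)^2+h^2-C\epsilon^{3/2}h.
\end{equation}
Write $x=\alpha(t)$, $x_-=\alpha(t-\tau)$, $y=\beta(t)$, $y_-=\beta(t-\tau)$ and $y_+=\beta(t+h)$. Comparing distances from the common origin gives $d(x_-,y)\ge\tau$. So $|x_-y|^2\ge\tau^2-C\epsilon^2$, by \eqref{eq:H}. By \eqref{eq:quad} and \eqref{eq:apriori}, $|xy_-|^2+|x_-y|^2\le2\tau^2+8\epsilon^2$. Hence
\[
|xy_-|^2\le\tau^2+C\epsilon^2.
\]
Let $c$ divide $[y_-y_+]$ in the ratio $\tau:h$. By Lemma \ref{lem:chord}, $|yc|\le A\tau h/2$, so $|xc|^2\ge f(t)^2-C\epsilon\tau h$. Also $|y_-y_+|^2\ge(\tau+h)^2(1-C\epsilon)$. Now \eqref{eq:CN} gives
\[
h\,|xy_-|^2+\tau\,|xy_+|^2\ge(\tau+h)\bigl(f(t)^2+\tau h-C\epsilon\tau h\bigr).
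\]
Inserting the bound on $|xy_-|^2$ and dividing by $\tau$ proves \eqref{eq:pyth}.

The same argument applies with $\alpha$ and $\beta$ interchanged, when $t+h\le a$. For $t\le\tau$ we have $2f(t)\le C\epsilon^{3/2}$, by \eqref{eq:apriori}. Thus \eqref{eq:g} holds on all of $(0,a)$ with the constant $g=C\epsilon^{3/2}$. Since $\int_0^af|f'|=f(a)^2/2\le2\epsilon^2$, the error in Proposition \ref{prop:jacobi} satisfies $\int_0^aE\le C\epsilon^{3/2}$. Integrating the Jacobi inequality against $\sn(a-t)$, we obtain
\[
f(a)\ge f'(0)\sn a-C\epsilon^{3/2}.
\]
By \eqref{eq:angle}, it follows that $\theta\le C\epsilon$, and then that $\theta\sn a\le f(a)+C\epsilon^{3/2}$. Finally, \eqref{eq:pyth} with $t=a$ and $h=b-a$ gives $f(a)^2+(b-a)^2\le\epsilon^2+C\epsilon^{5/2}$. The last two inequalities prove the lemma.
\end{proof}

\subsection{Step 4: Development}
Let $\alpha$ and $\beta$ be nonconstant geodesics from $p$ to $x$ and $y$, with angle $\theta$. We claim that $\theta$ is at most the corresponding angle of the model triangle in $S_\kappa$.

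Choose an $N$-geodesic from $x$ to $y$. If it contains $p$, the model angle is $\pi$ and the claim holds. Otherwise, let $a_0>0$ be its distance from $p$, and divide it into $n$ pieces of length $\epsilon$ by points $x=x_0,\dots,x_n=y$. Join $p$ to each $x_j$ by a geodesic $\gamma_j$, with $\gamma_0=\alpha$ and $\gamma_n=\beta$, and set $\theta_j=\angle(\gamma_{j-1},\gamma_j)$. By Step 1, $\theta_1+\dots+\theta_n\ge\theta$.

In polar coordinates, $S_\kappa$ has the metric $d\rho^2+\sn^2\rho\,d\varphi^2$. Let $\tilde x_j\in S_\kappa$ be the point with
\[
\rho=d(p,x_j),\qquad\varphi=\min\{\theta,\ \theta_1+\dots+\theta_j\}.
\]
By Lemma \ref{lem:thin}, the path from $\tilde x_{j-1}$ to $\tilde x_j$ that is linear in these coordinates has length at most $\epsilon+C\epsilon^{3/2}$. So the distance from $\tilde x_0$ to $\tilde x_n$ is at most $(1+C\sqrt\epsilon\,)\,d(x,y)$. These two points are the ends of a model hinge with angle $\theta$ and the sidelengths of $\alpha$ and $\beta$. Letting $n\to\infty$ proves the claim.

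Now take a triangle $xyz$ in $N$ near $o$, and let $m\ne z$ be an interior point of the side from $x$ to $y$. By Step 1, a geodesic from $m$ to $z$ makes angles with the two parts of this side whose sum is at least $\pi$. By the claim, the same is true of the two model angles at $m$. Alexandrov's Lemma \cite[I.2.16]{BH} then shows that $d(z,m)$ is at most the corresponding distance in the model triangle of $xyz$. Taking $z=o$, we see that small closed balls about $o$ are convex. In such a ball, this comparison between vertices and points of opposite sides is equivalent to the CAT($\kappa$) condition \cite[II.1.7]{BH}. Hence $N$ has CBA by $\kappa=K+A^2$. \qed

\begin{thebibliography}{AKP}

\bibitem[ABB]{ABB} S. B. Alexander, I. D. Berg, R. L. Bishop, {\em Geometric curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math. Soc. {\bf 339} (1993), 703--716.

\bibitem[AB1]{AB1} S. B. Alexander, R. L. Bishop, {\em Comparison theorems for curves of bounded geodesic curvature in metric spaces of curvature bounded above}, Differential Geom. Appl. {\bf 6} (1996), 67--86.

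\bibitem[AB2]{AB2} \bysame, {\em Gauss equation and injectivity radii for subspaces in spaces of curvature bounded above}, Geom. Dedicata {\bf 117} (2006), 65--84; arXiv:math/0511570.

\bibitem[AKP]{AKP} S. Alexander, V. Kapovitch, A. Petrunin, {\em Alexandrov Geometry: Foundations}, Graduate Studies in Mathematics, Vol. 236, Amer. Math. Soc., Providence, 2024.

\bibitem[A]{A} A. D. Alexandrov, {\em Ruled surfaces in metric spaces}, Vestnik Leningrad. Univ. {\bf 12} (1957), 5--26 (Russian).

\bibitem[BH]{BH} M. Bridson, A. Haefliger, {\em Metric Spaces of Non-positive Curvature}, Springer-Verlag, Berlin, 1999.

\bibitem[F]{F} H. Federer, {\em Curvature measures}, Trans. Amer. Math. Soc. {\bf 93} (1959), 418--491.

\bibitem[KS]{KS} N. Korevaar, R. Schoen, {\em Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. {\bf 1} (1993), 561--659.

\bibitem[L1]{L1} A. Lytchak, {\em On the geometry of subsets of positive reach}, Manuscripta Math. {\bf 115} (2004), 199--205.

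\bibitem[L2]{L2} \bysame, {\em Almost convex subsets}, Geom. Dedicata {\bf 115} (2005), 201--218.

\bibitem[LW]{LW} A. Lytchak, S. Wagner, {\em Curvature bounds on length-minimizing discs}, arXiv:2308.14684.

\bibitem[M]{M} C. Mese, {\em The curvature of minimal surfaces in singular spaces}, Comm. Anal. Geom. {\bf 9} (2001), 3--34.

\bibitem[R]{R} Yu. G. Reshetnyak, {\em Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. {\bf 9} (1968), 683--689.

\end{thebibliography}
\end{document}
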